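# Optimal Exponent for the Quench from Mott Insulator to Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how little energy must be left in the Bose-Hubbard model at large filling when it is driven from the Mott insulator to the superfluid in finite time. In truncated Wigner simulations, a linear ramp of the tunneling rate with quench time $\tau_Q$ leaves an excitation energy density $\sim\tau_Q^{-1/3}$. We prove, for the same dynamics and the same ramp, that a time-dependent site potential reduces it to $O(\tau_Q^{-2+\epsilon})$ for any $\epsilon>0$, in every dimension and uniformly in the lattice size. The same bound is reached with bounded bond-dependent tunneling and bounded potentials, and it then holds for the quantum model at sufficiently large filling. The exponent 2 cannot be exceeded at bounded tunneling and density. The gain comes from pulses that copy an unknown phase from one site to the next.

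## I. Introduction

A Mott insulator is easy to prepare, but turning it into a cold superfluid is hard. The phases at different sites start out independent, and the Kibble-Zurek mechanism [1] predicts that ordering them in finite time leaves excitations behind. Their energy was measured in Ref. [2]. Dziarmaga, Tylutki and Zurek [3] found that at large filling it decays like $\tau_Q^{-1/3}$ for a linear ramp in one, two and three dimensions, see also Ref. [4]. Their evidence is numerical, supported by an impulse-adiabatic argument. Later studies of this transition mostly concern low filling [5].

Several ways to reduce such excitations are known. One can reshape the ramp [6], but for a ramp $\propto t^a$ the heuristic argument of Ref. [3] gives the exponent $a/(a+2)$, which stays below 1. Numerical optimal control works well on small lattices [7]. Moving fronts [8,9] prepare ground states in a time proportional to the system size, with exact results for free fields. Engineered dissipation orders the phases with the help of a bath [10]. We know of no unitary protocol for which a decay faster than $\tau_Q^{-1/3}$ has been established at large filling in the thermodynamic limit.

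In this paper we raise the exponent from $1/3$ to any number below 2, which is the limit set by causality. We use the Hamiltonian, the initial state and the ramp of Ref. [3], and let the site potential depend on time. The Mott state has no density fluctuations, so its phases can be contracted without violating Liouville's theorem. We construct pulses that do this in a directed way: one site adopts the phase of its neighbor, and the neighbor is left unchanged. The phases of sparse seed sites are then spread almost ballistically, and the space between the seeds is filled by interpolation. The proof assumes neither thermalization nor adiabaticity.

Several ingredients have precedents. Witthaut and Timme [11] showed that Kuramoto synchronization can take place on an invariant torus of a specially chosen Hamiltonian, at the price of a transverse instability. Related flows appear in counterdiabatic driving and in control theory [12]. Cancelling errors order by order is the idea behind composite pulses and concatenated decoupling [13], and shaking is a standard way to renormalize tunneling [14]. What is new here is the directed locking, to arbitrary order with a fixed repulsive interaction, and the lattice protocol that keeps its instability under control.

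The plan is as follows. Sections II and III define the problem and state the result. In Section IV we construct the locking pulse, and in Section V we bound the density fluctuations it generates. Section VI describes the protocol on the lattice, and Section VII estimates its excitation energy. Section VIII turns to correlations and shows that the exponent is optimal. In Section IX we implement the protocol on top of the uniform linear ramp. Section X concludes, and the Appendix supplies one auxiliary pulse.

## II. Bose-Hubbard model

On a periodic cubic lattice of $L^D$ sites, with $L\ge3$, we take

$$
H=-\sum_{\langle \mathbf s,\mathbf s'\rangle}J_{\mathbf{ss}'}(t)\left(a^\dagger_{\mathbf s}a_{\mathbf s'}+{\rm h.c.}\right)+\sum_{\mathbf s}\left(\frac1{2n}a^\dagger_{\mathbf s}a^\dagger_{\mathbf s}a_{\mathbf s}a_{\mathbf s}+V_{\mathbf s}(t)\,a^\dagger_{\mathbf s}a_{\mathbf s}\right).\tag{1}
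$$

The evolution starts in the Mott state $|n,\dots,n\rangle$ and lasts a time $\tau=J\tau_Q$, where $J>0$ is the final tunneling rate. The final Hamiltonian has $J_{\mathbf{ss}'}=J$ on all bonds and $V_{\mathbf s}=0$. The interaction is never changed.

We consider two classes of deterministic protocols.

- **(A) Shaken ramp.** Every bond follows the linear ramp $J_{\mathbf{ss}'}(t)=t/\tau_Q$. Only $V_{\mathbf s}(t)$ is free, and its magnitude is bounded by a power of $\tau$.
- **(B) Bounded local control.** The controls are piecewise constant, with $0\le J_{\mathbf{ss}'}(t)\le J$ and $|V_{\mathbf s}(t)|\le\pi$.

## III. Truncated Wigner method

As in Ref. [3], for $n\gg1$ we replace $a_{\mathbf s}/\sqrt n$ by a classical field obeying

$$
i\dot\phi_{\mathbf s}=-\sum_{\mathbf s'}J_{\mathbf{ss}'}\phi_{\mathbf s'}+\left(V_{\mathbf s}+|\phi_{\mathbf s}|^2-1\right)\phi_{\mathbf s}.\tag{2}
$$

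We write $\phi_{\mathbf s}=\sqrt{1+p_{\mathbf s}}\,e^{i\theta_{\mathbf s}}$. Initially $p_{\mathbf s}=0$, and the phases are independent and uniform. An overline denotes the average over these phases. The excitation energy per site at $t=\tau$ is

$$
\mathcal E=\frac1{L^D}\left[J\sum_{\langle \mathbf s,\mathbf s'\rangle}\overline{|\phi_{\mathbf s}-\phi_{\mathbf s'}|^2}+\frac12\sum_{\mathbf s}\overline{p_{\mathbf s}^2}\right].\tag{3}
$$

**Main result.** *Fix $D\ge1$, $J>0$ and $0<\epsilon<1$. There are constants $C$ and $\tau_0$ such that, for every $\tau_Q\ge\tau_0$ and every $L$, each of the classes (A) and (B) contains a protocol with*

$$
\mathcal E\le C\,\tau_Q^{-2+\epsilon}.\tag{4}
$$

*The protocol keeps $|\phi_{\mathbf s}|^2\le2$ at all times and for all initial phases.*

Below, $C$ and the constants in $O(\cdot)$ never depend on $L$ or $\tau$, and $\tau$ is large. We treat class (B) first.

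The bound carries over to the quantum model. We use the following mean-field theorem [16]. On a finite lattice, suppose that the normal-ordered moments of $a_{\mathbf s}/\sqrt n$ converge as $n\to\infty$ to those of an ensemble of fields. Then at later times they converge to those of the ensemble evolved by Eq. (2). The Mott state satisfies the hypothesis with the random-phase ensemble.

Up to a function of the total atom number, the final Hamiltonian equals the nonnegative operator

$$
J\sum_{\langle \mathbf s,\mathbf s'\rangle}(a_{\mathbf s}-a_{\mathbf s'})^\dagger(a_{\mathbf s}-a_{\mathbf s'})+\frac1{2n}\sum_{\mathbf s}(a^\dagger_{\mathbf s}a_{\mathbf s}-n)^2 .
$$

Its expectation value per atom bounds the excitation energy per atom from above, and tends to $\mathcal E$. Our class (B) protocol is a circuit of two-site unitaries of depth $O(\tau)$, with finitely many local patterns at fixed $\tau$. The convergence is therefore uniform in $L$. Hence in class (B) Eq. (4) also bounds the quantum excitation energy per atom, for all $L$ and all $n\ge n_0(\tau_Q)$.

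## IV. Phase locking in Josephson regime

Consider two neighboring sites with all their other bonds closed. We call site 1 the follower and site 2 the leader, and put $\varphi=\theta_1-\theta_2$. We want to realize the map

$$
G_\lambda:\ (\theta_1,\theta_2)\mapsto\big(\theta_2+f_r(\varphi),\,\theta_2\big),\qquad f_r(\varphi)=2\arctan\left(r\tan\frac\varphi2\right),\qquad r=e^{-\lambda}.\tag{5}
$$

This is the flow of Adler's equation $\dot\theta_1=\sin(\theta_2-\theta_1)$ [17] for a time $\lambda\ge0$. Note that $r\le f_r'\le1/r$.

A *pulse* is a finite sequence of complex amplitudes, each occupying three units of time. For an amplitude $u$, the potential first shifts the follower's phase by $-\arg u$. The bond is then opened with $J_{12}=|u|$, and finally the shift is undone. The net effect is that of a complex tunneling rate $u(t)$, equal to $u$ in the middle unit and zero in the other two.

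The last unit can also add constant phases to the two sites, which we call an *imprint*. An imprint between two pulses can be moved to the end by rotating the later amplitudes. A sequence of pulses is thus again a pulse.

We now show that *for every integer $K\geq2$ there is a duration $T$ such that, for every small $\eta>0$, some pulse of duration $T$ with $|u|=O(\eta^{1/3})$ acts as*

$$
(\theta,\,p=0)\mapsto(G_\eta\theta,\,0)+O(\eta^K),\tag{6}
$$

*where the error bound also holds for first derivatives in $\theta$.*

### A. Equations of motion

Starting from $p=0$ we have $p_1=-p_2=z$, and Eq. (2) gives

$$
\dot z=2\sqrt{1-z^2}\,{\rm Im}(u^*e^{i\varphi}),\qquad
\dot\theta_{1,2}=\mp z+\sqrt{\frac{1\mp z}{1\pm z}}\,{\rm Re}(u^*e^{i\varphi}).\tag{7}
$$

The *displacement* of a pulse is $d(\varphi_0)=(z(T),\Delta\theta_1,\Delta\theta_2)$, where $\varphi_0$ is the initial relative phase. Multiplying all amplitudes by $e^{i\alpha}$ turns $d(\varphi_0)$ into $d(\varphi_0-\alpha)$.

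With $\mathcal H=z^2-2\sqrt{1-z^2}\,{\rm Re}(u^*e^{i\varphi})$, Eq. (7) yields

$$
\dot z=\partial_\varphi\mathcal H,\qquad \dot\varphi=-\partial_z\mathcal H,\qquad \dot\theta_1+\dot\theta_2+z\dot\varphi+\mathcal H=-z^2 .
$$

Let $\partial=\partial/\partial\varphi_0$. The first two relations imply $\frac d{dt}(z\,\partial\varphi)=\partial(z\dot\varphi+\mathcal H)$. Together with the third, this gives

$$
\partial(\Delta\theta_1+\Delta\theta_2)+z(T)\,\partial\varphi(T)=-\partial\int_0^Tz^2\,dt.\tag{8}
$$

### B. Composition of pulses

We compare pulses with the maps that leave $z=0$ and $\theta_2$ unchanged and send

$$
e^{i\varphi}\mapsto\frac{e^{i\varphi}+\beta}{1+\beta^*e^{i\varphi}},\qquad \beta\in\mathbb C.\tag{9}
$$

For $\beta=\tanh(\lambda/2)$ this is $G_\lambda$. The *error* $e(\varphi_0)$ of a pulse is its displacement minus that of the map (9).

Suppose that the duration is fixed, and that the amplitudes, imprints and $\beta$ are $O(h)$ for a small parameter $h$. By Eq. (7), the term of order $k$ in the amplitudes is a trigonometric polynomial of degree at most $k$ in $\varphi_0$. The same is true of the expansion of (9) in $\beta$. So $e$ equals such a polynomial up to $O(h^{k+1})$, together with its derivative. In particular, $e=O(h^k)$ implies $\partial e=O(h^k)$.

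Now follow this pulse by a second one, with parameters $\tilde\beta$, $\tilde T$ and error $\tilde e$, both errors being $O(h^k)$. The two maps (9) compose to one with

$$
\beta_{\rm tot}=\frac{\beta+\tilde\beta}{1+\tilde\beta\beta^*},
$$

up to a constant shift of $\theta_1$ that we remove by an imprint. The Jacobian of the second pulse differs by $O(h)$ from that of free evolution. Therefore

$$
e_{\rm tot}=Se+\tilde e+O(h^{k+1}),\qquad S(z,x_1,x_2)=(z,\;x_1-\tilde Tz,\;x_2+\tilde Tz).\tag{10}
$$

### C. Cancellation of errors

Take a pulse with $e=O(h^k)$ and an integer $j\ge2$. Follow the pulse by a copy of itself with amplitudes multiplied by $e^{i\pi/j}$. By Eq. (10), the coefficient of $e^{ij'\varphi_0}$ in the error is multiplied by $S+e^{-i\pi j'/j}$, up to $O(h^{k+1})$.

For $j'=j$ this matrix is $S-1$, and the product of any two such matrices vanishes. Two doublings therefore remove the harmonic $j$. Each doubling multiplies $\beta$ by $1+e^{i\pi/j}+O(\beta^2)$, which stays away from zero.

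We do this for $j=2,\dots,k$, and remove the constant parts of the two phase errors by an imprint. The constant part of $z(T)$ is already $O(h^{k+1})$. This follows by integrating Eq. (8) over $\varphi_0$ and using $\partial\varphi(T)=1+O(h)$. We call this whole procedure the *filter*. It leaves

$$
e={\rm Re}(c\,e^{i\varphi_0})+O(h^{k+1}),\qquad c\in\mathbb C^3,\quad c=O(h^k).
$$

The first harmonic needs a separate pulse. In the Appendix we construct, for every small $c\in\mathbb C^3$, a *corrector* of fixed duration. Its amplitudes are $O(|c|^{1/3})$, they depend continuously on $c$, and its displacement is

$$
d={\rm Re}(c\,e^{i\varphi_0})+O(|c|^{4/3}).\tag{11}
$$

Equation (6) now follows by induction. The corrector for $c=(0,2ih^3,0)$ has error $O(h^4)$ with respect to $\beta=h^3$. Given a pulse with error $O(h^k)$, $k\ge4$, we apply the filter and append the corrector for $-Sc$. Since $4k/3\ge k+1$, the new error is $O(h^{k+1})$.

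We stop at $k=3K$ and rotate the pulse so that $\beta>0$. Throughout, $|\beta|$ stays between two positive multiples of $h^3$, and all choices are continuous in $h$. Hence $\eta=2\,{\rm artanh}\,\beta$ takes every small positive value, which proves Eq. (6).

## V. Density fluctuations

Contracting the phases amplifies any residual $p$. We must check that this amplification does not cascade through the lattice. We set

$$
\ell=\lfloor\tau^{1-\epsilon/3}\rfloor,\qquad M=\lceil\tau^{\epsilon/4}\rceil,\qquad \Lambda=(3D+8)\ln\tau,\qquad \delta=(\Lambda/M)^K.\tag{12}
$$

A *gate* of strength $\lambda\le\Lambda$ consists of $M$ pulses (6) with $\eta=\lambda/M$. Its tunneling rates tend to zero as $\tau\to\infty$, so it belongs to class (B).

A single pulse is a canonical map $(\theta,p)\mapsto(\theta',p')$. It conserves $p_1+p_2$ and has bounded second derivatives near $p=0$. At $p=0$, Eq. (6) gives $\partial p'/\partial\theta=O(\delta)$. Canonicity then forces $\partial p'/\partial p$ to be the inverse transpose of the Jacobian of $G_\eta$, up to $O(\delta)$. The first row of this inverse transpose is $(1/f_r',\,0)$, with $r=e^{-\eta}$. Thus, as long as $|p|\le\sqrt\delta$,

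$$
|p_1'|\le e^{\eta}|p_1|+C\delta,\qquad \theta'=G_\eta\theta+O(\sqrt\delta).\tag{13}
$$

Only the follower's own fluctuation is amplified. The leader absorbs the opposite change in $p$.

A *sweep* acts in parallel on a family of disjoint lattice paths. Along each path the gates are applied one after another, each site following its predecessor. All other bonds are closed.

In one sweep a site is a follower at most once, and after that a leader at most once. Suppose $|p|\le P$ everywhere before the sweep. By Eq. (13), a follower ends its gate with $|p|\le e^\Lambda(P+CM\delta)$. It then absorbs at most $P+e^\Lambda(P+CM\delta)$ from the next site. So $|p|\le3e^\Lambda(P+CM\delta)$ throughout the sweep, *whatever the length of the paths*.

Our protocol has at most $3D+1$ sweeps. At the end of every pulse it therefore satisfies

$$
|p_{\mathbf s}|\le CMe^{(3D+1)\Lambda}\,\delta.\tag{14}
$$

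Since $\delta\le\tau^{-\epsilon K/5}$, we can fix $K=K(D,\epsilon)$ so large that the right-hand side is below $\sqrt\delta$. This justifies the use of Eq. (13). Within a pulse $p$ changes by only $O(\eta^{1/3})$, so $|\phi_{\mathbf s}|^2\le2$ at all times.

Phase errors made during a gate are amplified by at most $Ce^\Lambda$ before the gate ends. Increasing $K$ if necessary, we find that each gate acts on the phases as $G_\lambda$ up to an error

$$
\nu=CMe^\Lambda\sqrt\delta\le\tau^{-2D-5}.\tag{15}
$$

An idle site drifts by less than $\nu$ in the same time. All these bounds hold for every choice of initial phases.

## VI. Spreading of phase coherence

A gate of strength $\Lambda$ is called a *copy*. We first describe an ideal protocol, in which a copy gives the follower exactly the leader's phase and all other gates act exactly as $G_\lambda$.

If $L<4\ell$, we copy the phase of one site along a line, then from the line to a plane, and so on. After $D$ sweeps all phases are equal. In the rest of this section $L\ge4\ell$.

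### A. Two and more dimensions

Divide each axis into intervals of two sites, with one interval of three if $L$ is odd. Products of these intervals are *cells*. Mark some intervals on each axis so that consecutive marks are between $\ell$ and $2\ell$ intervals apart. A cell is *set* once all its sites have been given a common phase.

Stage 0 sets the *seed* cells, whose coordinates are all marked. One sweep copies the phase of the lowest corner site along a path through the cell.

Stage $\alpha=1,\dots,D$ sets the remaining cells whose coordinates $\alpha+1,\dots,D$ are marked. These cells form rows parallel to axis $\alpha$. Each row connects two cells that are already set, with phases $A$ and $B$, at a distance $m\in[\ell,2\ell]$.

We use two lines of sites along the row. The first passes through the lowest corners of its cells, and the second is adjacent to the first. The stage consists of three sweeps.

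1. Copy $A$ along the first line. At the same time copy $B$ along the second line, from the opposite end.
2. In the cell at distance $y$ from $B$, let the corner site follow its neighbor on the second line, with $r=y/m$.
3. Copy the phase of the corner site along a path through the cell.

The cell is left with the phase

$$
\vartheta_y=B+f_{y/m}(A-B).\tag{16}
$$

It moves from $B$ at $y=0$ to $A$ at $y=m$ along the shorter arc.

### B. One dimension

A chain has no second line, so we use another rule. Mark seed sites at distances $m\in[\ell,2\ell]$. In each gap, the first sweep copies the phase $A$ of the left seed to all interior sites. The second sweep starts at the right seed, with phase $B$, and runs left through the interior with $r=(\ln\ell)/\ell$.

Let $x_y$ be the deviation from $A$ at distance $y$ from the right seed. Then

$$
x_0=B-A\in(-\pi,\pi),\qquad x_y=x_{y-1}-f_r(x_{y-1}),\qquad 1\le y<m.\tag{17}
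$$

In every dimension the sweeps take a total time $O(\ell MT)=O(\tau^{1-\epsilon/12})$, which is less than $\tau/2$. We keep all bonds closed at first, and schedule the sweeps to end at $t=\tau$.

## VII. Excitation energy

### A. Ideal protocol

Let $D\ge2$, and take phase differences in $[-\pi,\pi]$. Let $g_\alpha$ be the sum of the squared phase differences between a cell and its next neighbors in directions $1,\dots,\alpha$. We average it over the initial phases and over the cells set after stage $\alpha$. Thus $g_0=0$.

Before stage $\alpha$, the set cells form disjoint sheets that extend in directions $1,\dots,\alpha-1$. The phases on a sheet depend only on its own seeds. Different sheets are therefore independent and identically distributed, and the distribution of each is invariant under a common rotation of its phases. It follows that $A-B$ is uniform, even after conditioning on all phase differences within the sheets.

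For a uniform $\varphi$ we have

$$
\overline{f_r'}=1,\qquad \overline{(f_r'-1)^2}=\frac{(1-r)^2}{2r},\qquad \overline{(\partial_rf_r)^2}\le\frac2r.\tag{18}
$$

The first two relations hold because $f_r'$ is a Poisson kernel. For the third, $w=\tan(\varphi/2)$ is Cauchy distributed and $\partial_rf_r=2w/(1+r^2w^2)$. The average is then at most $\frac4\pi\int dw\,(1+r^2w^2)^{-2}=2/r$.

Along a row, Eq. (18) and Minkowski's inequality give

$$
\overline{(\vartheta_y-\vartheta_{y-1})^2}\le\left(\int_{(y-1)/m}^{y/m}\sqrt{2/r}\;dr\right)^2\le\frac8{my}.
$$

Next compare adjacent rows, with end phases $(A,B)$ and $(A+a,B+b)$. At given $r$ their phases differ, modulo $2\pi$, by

$$
\int_0^1d\xi\,\Big\{a+(a-b)\big[f_r'\big(A-B+\xi(a-b)\big)-1\big]\Big\}.
$$

At fixed $a$ and $b$, the mean square of this expression is at most

$$
a^2+(a-b)^2\,\frac{(1-r)^2}{2r}\le\frac{2(a^2+b^2)}r .
$$

Averaging both estimates over $y=1,\dots,m$ we obtain

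$$
g_\alpha\le(1+\ln2\ell)\left(4g_{\alpha-1}+8\ell^{-2}\right).\tag{19}
$$

Hence $g_D\le C\ell^{-2}\ln^D\ell$, and the ideal energy per site obeys the same bound.

For $D=1$ we use $rx\le f_r(x)\le x$ on $[0,\pi)$. By Eq. (17), $x_y$ keeps its sign and $|x_y|\le\pi(1-r)^y$. The last bond of the gap contributes $x_{m-1}^2=O(\ell^{-2})$. The other steps decrease in size and add up to at most $\pi$, so their squares add up to at most $\pi|f_r(x_0)|$. Finally

$$
\overline{|f_r(x_0)|}\le\overline{\min(\pi,2r|w|)}\le Cr\ln(1/r).
$$

The ideal energy per site is thus $O(\ell^{-2}\ln^2\ell)$.

### B. Actual protocol

An actual copy fails when its two input phases are nearly opposite. Put $\gamma=\tau^{-D-3}$. We call a copy *safe* if its inputs in the ideal protocol differ by at most $\pi-2\gamma$.

There are two kinds of copies. In the first kind the follower still has its initial phase, which is independent of the leader's. In the second kind the leader has the phase (16) and the follower has $A$ or $B$, so they differ by at most $|A-B|$. In both cases the copy is unsafe with probability at most $2\gamma/\pi$.

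Call the region between consecutive marks on every axis, including the marks, a *box*. For $L<4\ell$ the box is the whole lattice. Every bond lies in a box, and every follower in a box has its leader in the same box. A box contains $O(\ell^D)$ copies, so all of them are safe except with probability $O(\tau^{-3})$.

Suppose they are all safe, and follow the largest phase error in the box. While it is below $\gamma/2$, Eqs. (5) and (15) show that a copy leaves the follower within

$$
4e^{-\Lambda}/\gamma+\nu\le5\tau^{-2D-5}
$$

of the leader. There are fewer than $\tau$ layers of gates, and these errors merely add. For $D\ge2$ there are also $D$ layers of interpolating gates. Each multiplies the error by at most $1+2/r=O(\tau)$.

For $D=1$ only the first gate of the second sweep can amplify errors, again by $O(\tau)$. To see this, note that $f_r'\le1$ for $|x|\le x_*$, where $\tan(x_*/2)=r^{-1/2}$. In that range the output of a gate has nonnegative derivatives with respect to its two inputs, and they add up to 1. The function $x-f_r(x)$ is largest at $x_*$. Therefore $|x_y|\le x_*-2\arctan\sqrt r$ for all $y\ge1$, which is inside the range by a margin much larger than $\gamma$.

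In all cases the error stays below $C\tau^{D+1}\tau^{-2D-5}<\gamma/2$, as required. A bond in a box with an unsafe copy costs at most a constant, and the density terms are negligible by Eq. (14). We arrive at

$$
\mathcal E\le C\ell^{-2}\ln^{D+1}\ell+C\tau^{-3}\le C\tau^{-2+\epsilon}.\tag{20}
$$

This proves the main result in class (B).

## VIII. Correlations

Let $C_R$ be ${\rm Re}\,\overline{\phi^*_{\mathbf s}\phi_{\mathbf s+R\mathbf e_1}}$ averaged over $\mathbf s$. The mean density is 1, so the Cauchy-Schwarz inequality along a line gives

$$
1-C_R\le\frac{R^2\mathcal E}{2J}.\tag{21}
$$

Our protocol therefore produces phase coherence over distances of order $\tau_Q^{1-\epsilon/2}$. For comparison, the correlation length after the plain ramp in one dimension is $\sim\tau_Q^{1/3}$ [3]. A plaquette with nonzero winding contains a phase step of at least $\pi/2$, so the density of vortices is also $O(\tau_Q^{-2+\epsilon})$.

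The standard light-cone argument [15] shows that the exponent in Eq. (4) is optimal. We include it for completeness. Consider any protocol with $|J_{\mathbf{ss}'}|\le J$ and arbitrary $V_{\mathbf s}(t)$ that keeps $|\phi_{\mathbf s}|^2\le\rho$ for all initial phases. The distance $\Delta_{\mathbf s}$ between two solutions of Eq. (2) obeys

$$
\dot\Delta_{\mathbf s}\le J\sum_{\mathbf s'}\Delta_{\mathbf s'}+2\rho\,\Delta_{\mathbf s},
$$

where the sum runs over neighbors. Apply Gronwall's inequality to $\max_{\mathbf s'}e^{-|\mathbf s'-\mathbf s|}\Delta_{\mathbf s'}$. If the initial data agree within distance $R$ of $\mathbf s$, it gives $\Delta_{\mathbf s}(\tau)\le2e^{v\tau-R}$, with $v=2eDJ+2\rho$.

Now reverse the sign of the initial field within distance $R$ of $\mathbf s$. This preserves the ensemble. Up to the error just found, it reverses $\phi_{\mathbf s}(\tau)$ and leaves the field at distance $2R+1$ unchanged. For $R=\lceil v\tau+\ln(4\sqrt\rho)\rceil$ and $L\ge4R+2$ we get $C_{2R+1}\le1/2$. Equation (21) then implies

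$$
\mathcal E\ge\frac J{(2R+1)^2}\ge\frac{\rm const}{\tau_Q^{2}}.\tag{22}
$$

## IX. Linear quench in a shaken lattice

It remains to realize the protocol in class (A). Let $J^B_{\mathbf{ss}'}$ and $V^B_{\mathbf s}$ be the controls found above. Recall that $J^B=0$ for $t<\tau/2$, and that $J^B\le J/4$ for large $\tau$.

We take $V_{\mathbf s}=V^B_{\mathbf s}+\dot\chi_{\mathbf s}$. The field $e^{i\chi_{\mathbf s}}\phi_{\mathbf s}$ then evolves in the potential $V^B$, with tunneling rates $(t/\tau_Q)\,e^{i(\chi_{\mathbf s}-\chi_{\mathbf s'})}$.

In each unit of time the bonds open in $J^B$ are disjoint. Treat each open pair, and each remaining site, as a cluster. A cluster has at most $4D-2$ neighbors, so we can give the clusters labels $c\in\{1,\dots,4D-1\}$ that differ between neighbors. Choose

$$
\chi_{\mathbf s}=c_{\mathbf s}\Omega t+b_{\mathbf s}(t)\sin(4D\Omega t).\tag{23}
$$

Here $b_{\mathbf s}=0$ except on the follower of an open pair. There it is the smallest positive solution of $\mathcal J_0(b_{\mathbf s})=J^B\tau_Q/t$, with $\mathcal J_0$ the Bessel function. The right-hand side lies in $[0,1/2]$, so $b_{\mathbf s}$ is smooth within each unit of time, with bounded derivative.

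On an open bond the tunneling rate averages to $J^B$. On any other bond it contains only the frequencies $(c_{\mathbf s}-c_{\mathbf s'}+4Dj)\Omega$ with integer $j$. None of these vanishes, so the average is zero. We smooth the jumps of $\chi$ modulo $2\pi$ over times $1/\Omega$, and in the same way make $\chi$ vanish at $t=0$ and $t=\tau$. Then $|V_{\mathbf s}|=O(\Omega)$.

Within one pulse duration $T$, the time integral of each tunneling rate differs from that of $J^B$ by $O(1/\Omega)$. Integration by parts and Gronwall's inequality show that the two evolutions, started from the same state, differ by $O(1/\Omega)$ at every site. This estimate is uniform in $L$.

Take $\Omega=\tau/\delta$, which is bounded by a power of $\tau$. The additional errors introduced at any site then sum to $O(\delta)$ over the whole quench. They change only the constants in Eqs. (14) and (15), so Eq. (20) holds in class (A) as well.

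The advantage over the plain ramp, $V_{\mathbf s}=0$, can also be proved without relying on the $1/3$ law. Write the instantaneous energy (3) as $\mathcal E(t)=(t/\tau_Q)\kappa+\mathcal E_{\rm pot}$. Here $\kappa(0)=2D$ and $0\le\kappa\le4D$. Since $\dot{\mathcal E}=\kappa/\tau_Q$, the energy never decreases, and $\mathcal E_{\rm pot}\le4Dt/\tau_Q$.

Uniform tunneling conserves $\kappa$. The interaction changes each bond term at a rate at most $|p_{\mathbf s}-p_{\mathbf s'}|(2+p_{\mathbf s}+p_{\mathbf s'})$, so

$$
|\dot\kappa|\le4D\left(\sqrt{2\mathcal E_{\rm pot}}+\mathcal E_{\rm pot}\right).
$$

Consequently $\kappa\ge D$ up to $t=c_0\tau_Q^{1/3}$, with a small constant $c_0>0$, and

$$
\mathcal E_{\rm plain}\ge c_0D\,\tau_Q^{-2/3}.\tag{24}
$$

The potential thus lowers the energy by at least a factor of order $\tau_Q^{4/3-\epsilon}$. According to the $1/3$ law of Ref. [3], the factor is at least of order $\tau_Q^{5/3-\epsilon}$.

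## X. Conclusion

The random phases of a Mott insulator need not end up as heat. Because the state has no density fluctuations, unitary evolution can overwrite the phase of a site with that of its neighbor. A bounded number of such sweeps orders the phases almost up to the causal horizon. The remaining energy is the gradient energy between independent seeds. At bounded tunneling and density, the best achievable exponent of the excitation energy is therefore 2, in every dimension.

The result is asymptotic, and it requires accurate site-resolved control. The constants grow rapidly as $\epsilon\to0$, and the shaking frequency in class (A) is a high power of $\tau_Q$. As in the truncated Wigner treatment of Ref. [3], the filling is taken large before the quench time, and we have not estimated $n_0(\tau_Q)$. We have not treated a harmonic trap. It remains open whether spatially uniform control can reach the same exponent.

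## Appendix: Construction of the corrector

Let $U(t)=\int_0^tu$ and $W(t)=\int_0^tU$, and define

$$
X+iY=U^*e^{i\varphi_0},\qquad Q={\rm Im}(W^*e^{i\varphi_0}).
$$

To first order in the amplitudes, Eq. (7) gives

$$
z^{(1)}=2Y=2\dot Q,\qquad \Delta\theta^{(1)}_{1,2}=X\mp2Q.\tag{A1}
$$

The pulses $(a)$ and $(a,-a)$ therefore have displacements ${\rm Re}(a^*v_{1}e^{i\varphi_0})$ and ${\rm Re}(a^*v_{2}e^{i\varphi_0})$, up to $O(|a|^2)$, with

$$
v_1=(-2i,\,1+3i,\,1-3i),\qquad v_2=(0,\,6i,\,-6i).
$$

Both vectors are annihilated by the linear form $\Gamma(z,x_1,x_2)=z+i(x_1+x_2)$, which satisfies $\Gamma\circ S=\Gamma$. We need a third pulse with $\Gamma\ne0$. It is the one that allows the leader to stay at rest.

The sequence $(1,-1,-1,1)$ has a real double integral $W_0(t)\ge0$, and both $W_0$ and $\dot W_0$ vanish at its end. By Eq. (A1), its first-order displacement is zero.

Concatenate four copies of it, multiplied by $a,ia,ia,-a$ with $a>0$. This is the filter for $k=2$ and $\beta=0$. After an imprint, the displacement is therefore $O(a^3)$. Write its first harmonic as ${\rm Re}(a^3v\,e^{i\varphi_0})+O(a^4)$.

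To find $\Gamma(v)$ we use Eq. (8). The first-order change of $\varphi$ is $-4Q$, so Eq. (7) gives $\dot z^{(2)}=-8\dot XQ$. Both $X$ and $Q$ vanish at the ends of the pulse. Two integrations by parts show that the cubic part of $\int z^2dt$ is

$$
2\int z^{(1)}z^{(2)}dt=32\int\dot XQ^2\,dt=-64\int XYQ\,dt.\tag{A2}
$$

The coefficient of $e^{i\varphi_0}$ in $XYQ$ is $\frac18U^{*2}W$. Comparing the coefficients of $e^{i\varphi_0}$ in Eq. (8) at order $a^3$, we find

$$
\frac{a^3}2\,\Gamma(v)=8i\int U^{*2}W\,dt=8i\,a^3(1-i-i-1)\int\dot W_0^2W_0\,dt=16a^3\int\dot W_0^2W_0\,dt>0.\tag{A3}
$$

Now apply the filter for $k=3$. Each doubling multiplies $\Gamma(v)$ by the nonzero number $1+e^{-i\pi/j}$. The resulting pulse has displacement ${\rm Re}(a^3v_3e^{i\varphi_0})+O(a^4)$, with $\Gamma(v_3)\ne0$. By rotating its amplitudes we can replace $a^3$ by any small complex number.

Finally, apply the third pulse, then the first, then the second. By Eq. (10), the leading displacement is a linear combination of $S'v_3$, $Sv_1$ and $v_2$ with freely chosen complex coefficients, where $S$ and $S'$ are fixed shears. Only $S'v_3$ has $\Gamma\neq0$, and of the other two only $Sv_1$ has a nonzero $z$ component. The three vectors are therefore linearly independent, and any small $c\in\mathbb C^3$ is obtained with coefficients $O(|c|)$. The amplitudes are $O(|c|^{1/3})$ and continuous in $c$, and the remainder is $O(|c|^{4/3})$. This is Eq. (11).

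## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] D. Chen, M. White, C. Borries, and B. DeMarco, Phys. Rev. Lett. **106**, 235304 (2011).

[3] J. Dziarmaga, M. Tylutki, and W. H. Zurek, Phys. Rev. B **86**, 144521 (2012); arXiv:1206.1067.

[4] J. Dziarmaga, J. Meisner, and W. H. Zurek, Phys. Rev. Lett. **101**, 115701 (2008); M. Tylutki, J. Dziarmaga, and W. H. Zurek, arXiv:1301.0846.

[5] S. Braun *et al.*, Proc. Natl. Acad. Sci. USA **112**, 3641 (2015); Y. Yanay and E. J. Mueller, Phys. Rev. A **93**, 013622 (2016); B. Gardas, J. Dziarmaga, and W. H. Zurek, Phys. Rev. B **95**, 104306 (2017).

[6] R. Barankov and A. Polkovnikov, Phys. Rev. Lett. **101**, 076801 (2008).

[7] P. Doria, T. Calarco, and S. Montangero, Phys. Rev. Lett. **106**, 190501 (2011); S. van Frank *et al.*, Sci. Rep. **6**, 34187 (2016); J. H. M. Jensen, F. S. Møller, J. J. Sørensen, and J. F. Sherson, arXiv:2008.06076.

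[8] J. Dziarmaga and M. M. Rams, New J. Phys. **12**, 055007 (2010).

[9] K. Agarwal, R. N. Bhatt, and S. L. Sondhi, Phys. Rev. Lett. **120**, 210604 (2018).

[10] S. Diehl *et al.*, Nature Phys. **4**, 878 (2008).

[11] D. Witthaut and M. Timme, Phys. Rev. E **90**, 032917 (2014).

[12] T. Hatomura and K. Pawłowski, arXiv:1901.03519; K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[13] K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004); K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).

[14] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986); A. Eckardt, C. Weiss, and M. Holthaus, Phys. Rev. Lett. **95**, 260404 (2005).

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[16] H. Spohn, Rev. Mod. Phys. **52**, 569 (1980); Z. Ammari and F. Nier, J. Math. Pures Appl. **95**, 585 (2011).

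[17] R. Adler, Proc. IRE **34**, 351 (1946).
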